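\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate,fullpage,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ent}{\mathrm{Ent}}
\newcommand{\var}{\mathrm{Var}}
\newcommand{\tls}{\tau_{\mathrm{LS}}}
\newcommand{\am}{\kappa_{\min}}
\newcommand{\dd}{\,\mathrm{d}}

\title{A short proof of the sharp log-Sobolev inequality\\ for the multislice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Salez's estimate for the log-Sobolev constant of the transposition walk on the multislice, with a smaller upper bound. The proof is a single induction on the number of sites, applied to a stronger inequality in which each swap is weighted according to the two colors it exchanges. No earlier log-Sobolev inequality is used. In particular, the two-color bound of Lee and Yau, on which the original proof rests, becomes a consequence.
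\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The multislice}

Let $\kappa=(\kappa_1,\ldots,\kappa_L)$ be a vector of $L\ge2$ positive integers, with sum $n$ and smallest entry $\am$. The \emph{multislice} is the set of colorings of $n$ sites that use the color $a$ exactly $\kappa_a$ times:
\[
\Omega_\kappa:=\bigl\{\omega\in[L]^n\colon \#\{i\colon\omega_i=a\}=\kappa_a\text{ for all }a\in[L]\bigr\}.
\]
We write $\omega^{ij}$ for the coloring obtained from $\omega$ by exchanging $\omega_i$ and $\omega_j$. Performing each of these swaps at rate $1/n$ defines the \emph{transposition walk} on $\Omega_\kappa$. For $L=2$ this is the Bernoulli--Laplace model, and for $L=n$ it is the random transposition shuffle.

\subsection{Functional inequalities}

Let $\PP$ and $\EE$ refer to the uniform law on $\Omega_\kappa$, and set $\nabla^{ij}f(\omega):=f(\omega^{ij})-f(\omega)$. The Dirichlet form of the walk and the entropy of a non-negative function are
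\[
\cE_\kappa(f,f):=\frac1{2n}\sum_{1\le i<j\le n}\EE\bigl[(\nabla^{ij}f)^2\bigr],
\qquad
\ent(f):=\EE[f\log f]-\EE[f]\log\EE[f].
\]
Logarithms are natural, and $0\log0=0$. We write $\ent_p$ and $\var_p$ for the entropy and variance under another probability measure $p$. The \emph{log-Sobolev constant} $\tls(\kappa)$ is the least $\tau$ such that
\begin{equation}\label{LSI}
\ent(f)\le\tau\,\cE_\kappa\bigl(\sqrt f,\sqrt f\bigr)\qquad\text{for all }f\colon\Omega_\kappa\to\R_+.
\end{equation}
It governs hypercontractivity and small-set expansion; see \cite{DSC,FOW}. Our normalization is that of \cite{Salez}.

\subsection{Related works}

The known estimate of $\tls(\kappa)$ was reached in three stages. We recall them for comparison only: none is used in our proof. The first concerns a single site.

\begin{theorem}[Diaconis and Saloff-Coste, Theorem A.1 in \cite{DSC}]\label{th:DSC}
Let $p$ be a probability vector with smallest entry $p_*\in(0,\frac12]$. The best constant in $\ent_p(g^2)\le C\,\var_p(g)$ is $C=\frac{\log(1/p_*-1)}{1-2p_*}$, read as $2$ when $p_*=\frac12$.
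\end{theorem}

The second is the case of two colors. It was obtained by the martingale method of Lu and Yau \cite{LuYau}, an induction on $n$ whose single-site step is the log-Sobolev inequality on a biased two-point space.

\begin{theorem}[Lee and Yau, Theorem 5 in \cite{LY}]\label{th:LY}
For $0<k<n$,
\[
\tls(k,n-k)\le\frac2{\log2}\log\left(\frac{n^2}{k(n-k)}\right).
\]
\end{theorem}

Bristiel and Caputo \cite{BC} later refined this bound by computing a related entropy constant exactly, again with the martingale method. Filmus, O'Donnell and Wu \cite{FOW} extended the induction of Lee and Yau to $L$ colors. Their bound is of order $\sum_a\log(4n/\kappa_a)$, and they conjectured that the true order is $\log(n/\am)$. The third stage is the proof of this conjecture.

\begin{theorem}[Salez \cite{Salez}]\label{th:Salez}
For every $\kappa$,
\[
\log\left(\frac n\am\right)\le\tls(\kappa)\le\frac4{\log2}\log\left(\frac n\am\right).
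\]
\end{theorem}

Salez's argument is a second induction, on $L$, which conditions on whole color classes and invokes Theorem \ref{th:LY} at each step. A complete proof along this route thus consists of the two-point inequality, the induction on sites, and the induction on colors. We replace it with one single-site lemma, proved here, and one induction.

\section{Results}

\subsection{Main estimate}

We prove Theorem \ref{th:Salez} in the following stronger form.

\begin{theorem}[Log-Sobolev constant]\label{th:main}
For every $\kappa$,
\[
\log\left(\frac n\am\right)\le\tls(\kappa)\le4+2\log\left(\frac n{2\am}\right).
\]
\end{theorem}

This contains Theorem \ref{th:Salez}, because $n\ge2\am$ and
\[
\frac4{\log2}\log\left(\frac n\am\right)=4+\frac4{\log2}\log\left(\frac n{2\am}\right).
\]

\begin{remark}[Sharpness]
The coefficient $2$ in front of the logarithm cannot be lowered. For $\kappa=(1,\ldots,1)$, the indicator of a point has entropy $\frac{\log n!}{n!}$ and Dirichlet form $\frac{n-1}{2\,n!}$, so $\tls(\kappa)\ge\frac{2\log n!}{n-1}\ge2\log n-2$. Hence $\tls(1,\ldots,1)=2\log n+O(1)$.
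\end{remark}

\subsection{A weighted inequality}

To a pair of colors $a,b$ we attach the weight
\begin{equation}\label{def:w}
w_\kappa(a,b):=2+\log\left(\frac n{4\kappa_a}+\frac n{4\kappa_b}\right).
\end{equation}
Only distinct colors will matter, since $\nabla^{ij}f(\omega)=0$ when $\omega_i=\omega_j$. For $a\ne b$ we have $\kappa_a+\kappa_b\le n$, and so $w_\kappa(a,b)\ge2$.

\begin{theorem}[Weighted log-Sobolev inequality]\label{th:weighted}
For every $\kappa$ and every $f\colon\Omega_\kappa\to\R_+$,
\[
n\,\ent(f)\ \le\ \cD_\kappa(f):=\sum_{1\le i<j\le n}\EE\Bigl[w_\kappa(\omega_i,\omega_j)\bigl(\nabla^{ij}\sqrt f\bigr)^2\Bigr].
\]
\end{theorem}

\begin{remark}[Two colors]
For $L=2$, this reads $\tls(k,n-k)\le4+2\log\frac{n^2}{4k(n-k)}$, which implies Theorem \ref{th:LY}.
\end{remark}

\section{Proofs}

\subsection{General strategy}

We prove Theorem \ref{th:weighted} by induction on $n$. Let $\ent(f|\omega_k)$ be the entropy of $f$ under the conditional law given $\omega_k$. Summing the chain rule $\ent(f)=\EE[\ent(f|\omega_k)]+\ent(\EE[f|\omega_k])$ over the sites gives
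\begin{equation}\label{chain}
n\,\ent(f)=\underbrace{\sum_{k=1}^n\EE\bigl[\ent(f|\omega_k)\bigr]}_{\Sigma_1}+\underbrace{\sum_{i=1}^n\ent\bigl(\EE[f|\omega_i]\bigr)}_{\Sigma_2}.
\end{equation}
We will show that
\begin{align}
\Sigma_1&\le\left(1-\frac1n\right)\cD_\kappa(f),\label{first}\\
\Sigma_2&\le\frac1n\,\cD_\kappa(f),\label{second}
\end{align}
the first by the induction hypothesis and the second by a single-site inequality.

The decomposition \eqref{chain}, and the swap coupling used for \eqref{second}, are those of \cite{LY,FOW}. The new ingredient is the weight \eqref{def:w}. Without it, one has to take a worst case over the swapped colors at every step of the induction. With it, each pair of colors is followed separately, and $\frac n{\kappa_a}+\frac n{\kappa_b}$ is nearly unchanged on average when a site is deleted. For this to work, we need a version of Theorem \ref{th:DSC} in which the cost of a pair depends on its own two masses rather than on $p_*$.

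\subsection{Single-site estimate}

\begin{lemma}[Single-site estimate]\label{lm:site}
For every probability vector $(p_1,\ldots,p_L)$ with positive entries and every $g\in\R_+^L$,
\[
\ent_p(g^2)\le\sum_{a<b}p_ap_b\left[2+\log\left(\frac1{4p_a}+\frac1{4p_b}\right)\right](g_a-g_b)^2.
\]
\end{lemma}

\begin{proof}
By homogeneity, we may assume that $\sum_ap_ag_a^2=1$. We first write the entropy as a sum over pairs. For $x\ge0$,
\[
x\log x=\int_0^\infty\frac{2t}{1+t^2}\cdot\frac{x(x-1)}{x+t^2}\dd t,
\]
since for $x>0$ the integrand is the $t$-derivative of $x\log\frac{1+t^2}{x+t^2}$. As $g^2-1$ has mean zero, $\sum_ap_a(g_a^2-1)\frac{g_a^2}{g_a^2+t^2}$ is the covariance of $g^2$ and $\frac{g^2}{g^2+t^2}$, so it equals
\[
\sum_{a<b}p_ap_b\,(g_a^2-g_b^2)\left(\frac{g_a^2}{g_a^2+t^2}-\frac{g_b^2}{g_b^2+t^2}\right)
=\sum_{a<b}p_ap_b\,\frac{(g_a-g_b)^2(g_a+g_b)^2}{(g_a+g_b)^2+(t-g_ag_b/t)^2}.
\]
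Consequently,
\begin{equation}\label{pairs}
\ent_p(g^2)=\sum_{a<b}p_ap_b\,(g_a-g_b)^2\int_0^\infty\frac{2t}{1+t^2}\cdot\frac{(g_a+g_b)^2}{(g_a+g_b)^2+(t-g_ag_b/t)^2}\dd t.
\end{equation}

Fix $a<b$, and put $c:=g_ag_b$ and $M:=\frac1{p_a}+\frac1{p_b}\ge4$. By Cauchy--Schwarz, $(g_a+g_b)^2\le M(p_ag_a^2+p_bg_b^2)\le M$. The integral in \eqref{pairs} is therefore at most
\[
I:=\int_0^\infty\varphi\bigl(|t-1/t|\bigr)\,\psi\bigl(|t-c/t|\bigr)\dd t,
\quad\text{where}\quad
\varphi(r):=\frac2{\sqrt{4+r^2}},\quad\psi(r):=\frac M{M+r^2}.
\]
It remains to show that $I\le2+\log(M/4)$.

For any $c\ge0$ and $r>0$, the set $A_c(r):=\{t>0\colon|t-c/t|<r\}$ is the interval with endpoints $\frac12(\sqrt{r^2+4c}\pm r)$. Its length is $r$, regardless of $c$; this is the fact behind the Cauchy--Schl\"omilch substitution. Since $\varphi$ and $\psi$ decrease to $0$, we may write $\varphi(u)=\int_u^\infty|\varphi'|$ and $\psi(u)=\int_u^\infty|\psi'|$ to obtain
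\begin{align*}
I&=\int_0^\infty\!\!\int_0^\infty|A_1(r)\cap A_c(s)|\,|\varphi'(r)\psi'(s)|\dd r\dd s\\
&\le\int_0^\infty\!\!\int_0^\infty\min(r,s)\,|\varphi'(r)\psi'(s)|\dd r\dd s
\ =\ \int_0^\infty\varphi(r)\psi(r)\dd r\ =:\ W(M).
\end{align*}
(This is the Hardy--Littlewood rearrangement inequality \cite[Chapter X]{HLP}.) Finally,
\[
W(4)=\int_0^\infty\frac{8\dd r}{(4+r^2)^{3/2}}=2,
\qquad
W'(M)=\int_0^\infty\frac{r^2\varphi(r)\dd r}{(M+r^2)^2}\le\int_0^\infty\frac{2r\dd r}{(M+r^2)^2}=\frac1M,
\]
and hence $W(M)\le2+\log(M/4)$.
\end{proof}

\subsection{Main recursion}

For the purpose of the induction we also allow $L=1$, where both sides in Theorem \ref{th:weighted} vanish. This covers the case $n=1$. Let now $n\ge2$, and assume the theorem for all multislices on $n-1$ sites.

\begin{proof}[Proof of \eqref{first}]
Given $\omega_k$, the other coordinates are uniform on a multislice with $n-1$ sites. Its parameter $\kappa^{(k)}$ is obtained from $\kappa$ by subtracting $1$ from the entry of the color $\omega_k$, and discarding that color if it is exhausted. Applying the induction hypothesis conditionally on $\omega_k$ and summing over $k$, we get
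\[
\Sigma_1\le\frac1{n-1}\sum_{i<j}\EE\Bigl[\bigl(\nabla^{ij}\sqrt f\bigr)^2\sum_{k\ne i,j}w_{\kappa^{(k)}}(\omega_i,\omega_j)\Bigr].
\]
So it is enough to check that, whenever $\omega_i=a$ and $\omega_j=b$ are distinct,
\begin{equation}\label{average}
\sum_{k\ne i,j}w_{\kappa^{(k)}}(a,b)\le\frac{(n-1)^2}n\,w_\kappa(a,b).
\end{equation}
Among the sites $k\ne i,j$, there are $\kappa_a-1$ of color $a$ and $n-1-\kappa_a$ of other colors. The former contribute at most $1$ to the sum below, so
\[
\sum_{k\ne i,j}\frac1{\kappa^{(k)}_a}\le1+\frac{n-1-\kappa_a}{\kappa_a}=\frac{n-1}{\kappa_a}.
\]
The same holds for $b$. Setting $M:=\frac n{\kappa_a}+\frac n{\kappa_b}$ and $M_k:=\frac{n-1}{\kappa_a^{(k)}}+\frac{n-1}{\kappa_b^{(k)}}$, we deduce that $\sum_{k\ne i,j}M_k\le\frac{(n-1)^2}nM$. The bound $\log x\le x-1$ now gives
\[
\sum_{k\ne i,j}w_{\kappa^{(k)}}(a,b)=\sum_{k\ne i,j}\left(w_\kappa(a,b)+\log\frac{M_k}M\right)\le(n-2)\bigl(w_\kappa(a,b)-1\bigr)+\frac{(n-1)^2}n.
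\]
Since $w_\kappa(a,b)\ge1$ and $n-2\le\frac{(n-1)^2}n$, this proves \eqref{average}.
\end{proof}

\begin{proof}[Proof of \eqref{second}]
Fix a site $i$, and set $p_a:=\PP(\omega_i=a)=\kappa_a/n$ and $g_a:=\sqrt{\EE[f|\omega_i=a]}$. Given two colors $a\ne b$, choose $(\omega,j)$ uniformly in
\[
T_{ab}:=\{(\omega,j)\in\Omega_\kappa\times[n]\colon\omega_i=a,\ \omega_j=b\}.
\]
Each coloring with $\omega_i=a$ occurs in exactly $\kappa_b$ such pairs. Thus $|T_{ab}|=np_ap_b|\Omega_\kappa|$, and $\omega$ is uniform on $\{\omega_i=a\}$. The map $(\omega,j)\mapsto(\omega^{ij},j)$ is a bijection from $T_{ab}$ to $T_{ba}$, so $\omega^{ij}$ is uniform on $\{\omega_i=b\}$. It follows that $g_a$ and $g_b$ are the $L^2$ norms of $\sqrt{f(\omega)}$ and $\sqrt{f(\omega^{ij})}$, and the triangle inequality yields
\[
p_ap_b\,(g_a-g_b)^2\le\frac1n\sum_{j\ne i}\EE\Bigl[\bigl(\nabla^{ij}\sqrt f\bigr)^2\,\mathbf 1_{(\omega_i=a,\ \omega_j=b)}\Bigr].
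\]
The bracket in Lemma \ref{lm:site} is exactly $w_\kappa(a,b)$, so that
\[
\ent\bigl(\EE[f|\omega_i]\bigr)=\ent_p(g^2)\le\frac1n\sum_{j\ne i}\EE\Bigl[w_\kappa(\omega_i,\omega_j)\bigl(\nabla^{ij}\sqrt f\bigr)^2\,\mathbf 1_{(\omega_i<\omega_j)}\Bigr].
\]
When we sum over $i$, each unordered pair of sites with distinct colors is counted once. This gives \eqref{second}.
\end{proof}

\subsection{Putting things together}

Inserting \eqref{first} and \eqref{second} into \eqref{chain} gives $n\,\ent(f)\le\cD_\kappa(f)$. This closes the induction and proves Theorem \ref{th:weighted}.

\begin{proof}[Proof of Theorem \ref{th:main}]
Every weight is at most $2+\log\frac n{2\am}$, so Theorem \ref{th:weighted} gives
\[
\ent(f)\le\frac1n\,\cD_\kappa(f)\le\left(4+2\log\frac n{2\am}\right)\cE_\kappa\bigl(\sqrt f,\sqrt f\bigr),
\]
which is the upper bound. For the lower bound, let $a$ be a color with $\kappa_a=\am$, put $q:=\am/n$, and take $f=\mathbf 1_{(\omega_1=a)}$ in \eqref{LSI}. Then $\ent(f)=q\log(1/q)$, while
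\[
\cE_\kappa\bigl(\sqrt f,\sqrt f\bigr)=\frac1n\sum_{j=2}^n\PP(\omega_1=a,\ \omega_j\ne a)=q(1-q)\le q.
\]
Hence $\tls(\kappa)\ge\log(1/q)=\log(n/\am)$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BC}
A.~Bristiel and P.~Caputo.
Entropy inequalities for random walks and permutations.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 60 (2024). arXiv:2109.06009.

\bibitem{DSC}
P.~Diaconis and L.~Saloff-Coste.
Logarithmic Sobolev inequalities for finite Markov chains.
\emph{Ann. Appl. Probab.} 6 (1996), 695--750.

\bibitem{FOW}
Y.~Filmus, R.~O'Donnell and X.~Wu.
Log-Sobolev inequality for the multislice, with applications.
\emph{Electron. J. Probab.} 27 (2022), no.~33, 1--30.

\bibitem{HLP}
G.~H. Hardy, J.~E. Littlewood and G.~P\'olya.
\emph{Inequalities}, second edition.
Cambridge University Press, 1952.

\bibitem{LY}
T.-Y. Lee and H.-T. Yau.
Logarithmic Sobolev inequality for some models of random walks.
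\emph{Ann. Probab.} 26 (1998), 1855--1873.

\bibitem{LuYau}
S.~L. Lu and H.-T. Yau.
Spectral gap and logarithmic Sobolev inequality for Kawasaki and Glauber dynamics.
\emph{Comm. Math. Phys.} 156 (1993), 399--433.

\bibitem{Salez}
J.~Salez.
A sharp log-Sobolev inequality for the multislice.
\emph{Ann. H. Lebesgue} 4 (2021), 1143--1161. arXiv:2004.05833.

\end{thebibliography}

\end{document}
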